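\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Mu}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Av}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Riesz conditions and Schauder bases of dilated functions]{Riesz conditions in $L^p$ and Schauder bases for systems of dilated functions}
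\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antezana, Carando and Scotti described the dilation systems $\{\varphi(nx)\}_n$ in $L^2(0,1)$ that are Bessel sequences, satisfy the lower frame bound, or are Riesz sequences. We extend the three characterizations to $L^p(0,1)$, $1<p<\infty$, with the optimal constants. We also characterize the dilation systems that are basic sequences or Schauder bases in $L^2(0,1)$, by a Muckenhoupt condition on the associated Dirichlet series. A dilation system that is a Schauder basis of some $L^p(0,1)$ turns out to be one of $L^2(0,1)$. As an application, we answer a question of Mityagin.
\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi=\sum_n a_n\sqrt2\sin(\pi nx)$ be a function on $(0,1)$, continued to the line so as to be odd and of period $2$. Many properties of the dilates $\varphi_n(x)=\varphi(nx)$ are encoded in the Dirichlet series $D(s)=\sum_n a_nn^{-s}$. Hedenmalm, Lindqvist and Seip \cite{HLS} proved that $\{\varphi_n\}$ is a Riesz basis of $L^2(0,1)$ exactly when $D$ and $1/D$ are bounded and analytic in the right half-plane (see \cite{Nik} for the history, including an earlier claim of Kozlov). Antezana, Carando and Scotti \cite[Theorems 3.4 and 4.4]{ACS} took this condition apart. They showed that the bound on $D$ corresponds to the Bessel property and the bound on $1/D$ to the lower frame bound. They also showed that $\{\varphi_n\}$ is a Riesz sequence exactly when the Bohr lift of $D$ is essentially bounded above and below on the infinite polytorus. A version of the Riesz basis theorem for two generators appears in \cite{ACFS}.

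All these results concern unconditional expansions in a Hilbert space. Here we remove each of the two restrictions. First, we pass to $L^p(0,1)$, where the sine system takes the place of the orthonormal basis. The criteria known to us in this setting are sufficient conditions for absolutely summable coefficients, as in the work of Boulton and Melkonian \cite{BM} and of Billner and Schneider \cite{BS}; the latter characterize Riesz bases only for $p=2$. Theorems \ref{frames} and \ref{riesz} give necessary and sufficient conditions, with the best constants, for every $1<p<\infty$ and every $\varphi\in L^p(0,1)$. The two theorems of \cite{ACS} are the case $p=2$. The conditions involve convolution operators on $\ell^p$ of the positive rationals. For the different problem of dilations and translations equivalent to the Haar system, $\ell^p$ multipliers were used by Astashkin and Terekhin \cite{AT}.

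Second, we drop unconditionality. The recent survey of Nikolski \cite[1.7(E)]{Nik} describes what is known about Schauder bases of dilations as fragmentary. Even for sine polynomials, Mityagin \cite{Mit} tested Muckenhoupt conditions on rectangular partial sums and left the natural order as a question. Theorem \ref{basic} describes all basic sequences of dilations in $L^2(0,1)$. Theorem \ref{schauder} shows that $\{\varphi_n\}$ is a Schauder basis of $L^2(0,1)$ if and only if $a_1\ne0$, the series $D$ continues analytically to $\re s>0$, and
\begin{equation}\label{A2}
\sup_{\sigma>0}\ \sup_{I}\ \Big(\frac1{|I|}\int_I|D(\sigma+it)|^2\,dt\Big)\Big(\frac1{|I|}\int_I|D(\sigma+it)|^{-2}\,dt\Big)<\infty,
\end{equation}
where $I$ runs over the bounded intervals. The same condition is necessary for a basis of any $L^p(0,1)$. This settles the basis problem in all these spaces when $\sum|a_n|\sqrt{\log n}<\infty$ (Corollary \ref{smooth}). For a general $\varphi$ and a fixed $p\neq2$, we do not characterize the Schauder bases that are not equivalent to the sine system.

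Section \ref{examples} contains examples. Among them are Mityagin's polynomials and the series $\zeta(1+s)^\alpha$, which gives a conditional basis precisely for $0<|\alpha|<1/2$. Notation and the classical tools are collected in Section \ref{prelim}.

\section{Preliminaries}\label{prelim}

Throughout, scalars are complex, $1<p<\infty$, $p'$ is the conjugate exponent and $p_*=\min(p,p')$. We regard $L^p=L^p(0,1)$ as the space of odd functions on the circle $\R/2\Z$, with normalized measure. Put $e_n(x)=\sqrt2\sin(\pi nx)$ and $\hat g(n)=\langle g,e_n\rangle$, and let $\F$ be the linear span of the $e_n$. By the theorem of M.~Riesz, $\{e_n\}$ is a Schauder basis of $L^p$. The maps $U_ng(x)=g(nx)$ are isometries. If $c$ is a finitely supported sequence on $\N$, we write $U_c=\sum_n c(n)U_n$.

Sequences on $\N$ are extended by zero to the multiplicative group $G$ of positive rationals. The convolution $(c*d)(r)=\sum_{y\in G}c(y)d(r/y)$ then extends Dirichlet multiplication. Translations are denoted by $\tau_yd(r)=d(r/y)$.

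Given $\varphi$, we always write $a=(a_n)=\hat\varphi$, $\varphi_n=U_n\varphi$ and $D=\sum a_nn^{-s}$. The operator $T_\varphi g=\sum_n\hat g(n)\varphi_n$, defined on $\F$, satisfies
\[
\widehat{T_\varphi g}=a*\hat g .
\]
If $a_1\ne0$, then $b$ denotes the Dirichlet inverse of $a$, that is, the coefficient sequence of the formal series $1/D$. Any assertion about $1/D$ includes the assertion $a_1\neq0$.

\subsection{Dirichlet series and the polytorus}

Let $\C_\sigma=\{\re s>\sigma\}$. As usual, $\Ha^2$ consists of the Dirichlet series with square summable coefficients and $\Ha^\infty$ of those defining bounded analytic functions on $\C_0$. We identify $\T^\infty$ with the group of characters $\gamma$ of $G$, and put $\gamma_t(r)=r^{-it}$. The Kronecker flow $\gamma\mapsto\gamma\gamma_t$ is ergodic for Haar measure, and all its orbits are dense. For a function $F$ on $\T^\infty$ we set
\[
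F_\gamma(t)=F(\gamma\gamma_t),\qquad t\in\R .
\]
When $a\in\ell^2$, the Bohr lift of $D$ is $f(\gamma)=\sum a_n\gamma(n)\in L^2(\T^\infty)$. If $D\in\Ha^\infty$, then for almost every $\gamma$ the function $f_\gamma(t)$ is the boundary function $D^\gamma(it)$ of $D^\gamma(s)=\sum a_n\gamma(n)n^{-s}$; see \cite{SS} or \cite[Section 4.1]{ACS}.

By Bohr's theorem \cite[Chapter 1]{DGMS}, a somewhere convergent Dirichlet series with a bounded analytic continuation to $\C_\varepsilon$ converges uniformly in $\C_{\varepsilon'}$ for all $\varepsilon'>\varepsilon$. Together with the density of the orbits, this gives the following fact.
\begin{itemize}
\item[(B)] Suppose that $a_1\neq0$ and that $D$ and $1/D$ continue analytically to $\C_0$, boundedly in each $\C_\varepsilon$. Then, for $\sigma>0$, we have $D(\sigma+\cdot)^{\pm1}\in\Ha^\infty$, the lift $f^\sigma$ of $D(\sigma+\cdot)$ is continuous and has no zeros, and $f^\sigma(\gamma_t)=D(\sigma+it)$.
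\end{itemize}

\subsection{Multipliers}

For $c:G\to\C$ let
\[
\|c\|_{M_p}=\sup\{\|c*d\|_{\ell^p(G)}: d\text{ finitely supported},\ \|d\|_{\ell^p(G)}\le1\},
\]
and let $M_p$ be the space where this is finite. After a translation one may assume that $d$ is supported in $\N$. By duality and interpolation, $\|c\|_{M_q}\le\|c\|_{M_p}=\|c\|_{M_{p'}}$ for $q$ between $p$ and $p'$, and $\|c\|_{p_*}\le\|c\|_{M_p}$. We identify $c\in M_p$ with the function $F=\sum c(r)\gamma(r)$. Then $M_2=L^\infty(\T^\infty)$, and $M_p$ is a subalgebra of it.

We write $\Mu_p$ for the Dirichlet series with coefficients in $M_p$, that is, for the multipliers of $\ell^p(\N)$ under Dirichlet multiplication. By \cite[Theorem 3.1]{HLS}, $\Mu_2=\Ha^\infty$ isometrically. Finally, $M_p(\R)$ is the space of Fourier multipliers of $L^p(\R)$.

Let $\Lambda_j$ be the set of divisors of $j!$ and put
\[
\kappa_j(r)=\frac{|\Lambda_j\cap r\Lambda_j|}{|\Lambda_j|},\qquad
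\mathcal K_j(\gamma)=\sum_r\kappa_j(r)\gamma(r)=\frac1{|\Lambda_j|}\Big|\sum_{n\in\Lambda_j}\gamma(n)\Big|^2 .
\]
Each $\kappa_j$ is finitely supported, and $\kappa_j\to1$ pointwise. Moreover, $\kappa_jc$ is the average of the sequences $\gamma c$ against the probability density $\mathcal K_j$. Since $\|\gamma c\|_{M_p}=\|c\|_{M_p}$, Fatou's lemma gives
\begin{equation}\label{fejer}
\|\kappa_jc\|_{M_p}\le\|c\|_{M_p}=\lim_j\|\kappa_jc\|_{M_p}.
\end{equation}

The next lemma is classical transference, as in Coifman and Weiss \cite{CW} and de Leeuw \cite{dL}. We prove the form that we need.

\begin{lemma}\label{transf}
\begin{itemize}
\item[$a)$] If $c$ is finitely supported in $\N$, then $\|U_cg\|_p\le\|c\|_{M_p}\|g\|_p$ for $g\in L^p$.
\item[$b)$] If $F\in L^\infty(\T^\infty)$, then $\|F_\gamma\|_{M_p(\R)}=\|F\|_{M_p}$ for almost every $\gamma$, the value $\infty$ being allowed.
\end{itemize}
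\end{lemma}

\begin{proof}
Let $\Lambda_j'=\Lambda_j\cdot\supp c$. The map $d\mapsto\sum_kc(k)d(k\,\cdot)$ has norm $\|c\|_{M_p}$ on $\ell^p(G)$. Applying it to $d(n)=g(nx)\one_{\Lambda'_j}(n)$ we get
\[
\sum_{n\in\Lambda_j}|(U_cg)(nx)|^p\le\|c\|_{M_p}^p\sum_{n\in\Lambda_j'}|g(nx)|^p .
\]
Integration in $x$ proves $a)$, because $|\Lambda_j'|/|\Lambda_j|\to1$.

Let $c$ be the coefficient sequence of $F$. If $F$ is a trigonometric polynomial, $F_\gamma$ is the symbol of $h\mapsto\sum_rc(r)\gamma(r)h(\cdot-\log r)$. The previous argument, with translations instead of dilations, bounds the norm of this operator on $L^p(\R)$ by $\|c\|_{M_p}$. Testing on $\sum_rd(r)\one_{[\log r,\log r+\varepsilon]}$ with small $\varepsilon$ gives equality, for every $\gamma$.

In general, let $F^j$ have coefficients $\kappa_jc$. A subsequence of $(F^j)$ tends to $F$ boundedly and almost everywhere, hence almost everywhere on almost every orbit. So $\|F_\gamma\|_{M_p(\R)}\le\|F\|_{M_p}$ for almost every $\gamma$. On the other hand, apply the ergodic theorem to the countably many functions $F(\gamma)\overline{\gamma(r)}$. For almost every $\gamma$ and all $j$ and $t$, it gives
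\[
F^j_\gamma(t)=\lim_{L\to\infty}\frac1{2L}\int_{-L}^LF_\gamma(t+u)\mathcal K_j(\gamma_u)\,du .
\]
The function $\mathcal K_j(\gamma_u)$ is nonnegative with mean one. Hence $\|F^j\|_{M_p}\le\|F_\gamma\|_{M_p(\R)}$, and \eqref{fejer} completes the proof.
\end{proof}

\subsection{Weights}

For $w\ge0$ on $\R$, let $[w]=\sup_I|I|^{-2}\int_Iw\int_Iw^{-1}$, with $[w]=\infty$ unless $w^{\pm1}$ are locally integrable. We say that $w\in A_2$ if $[w]<\infty$. We use the following facts; see \cite{HMW}, \cite[Chapter VI]{Gar} and \cite[Chapter 7]{Gra}.
\begin{itemize}
\item[(W1)] If $[w]\le C$, the convolutions with $\one_{\{\varepsilon<|u|<1/\varepsilon\}}/(\pi u)$ are bounded on $L^2(w)$ by a constant that depends only on $C$.
\item[(W2)] If $w\in A_2$, then $\log w\in BMO$. The Poisson integral in $\C_0$ of a $BMO$ function has gradient $O(1/\re s)$, uniformly in $\C_0$.
\end{itemize}

\section{Bessel sequences and lower frame bounds}

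For $\varphi\in L^p$ and $h\in L^{p'}$, consider the formal series $R_\varphi h=\sum_n\langle h,\varphi_n\rangle e_n$. We put $\|R_\varphi h\|_{p'}=\infty$ when it is not the sine series of a function in $L^{p'}$.

\begin{definition}
The system $\{\varphi_n\}$ is a \textbf{Bessel sequence} in $L^p$ if, for some $B$, we have $\|R_\varphi h\|_{p'}\le B\|h\|_{p'}$ for all $h\in L^{p'}$. It satisfies the \textbf{lower frame bound} in $L^p$ if, for some $A>0$, we have $A\|h\|_{p'}\le\|R_\varphi h\|_{p'}$ for all $h\in L^{p'}$.
\end{definition}

For $p=2$ these are the usual notions, up to squaring the constants. Since $\langle R_\varphi h,g\rangle=\langle h,T_\varphi g\rangle$ for $g\in\F$, the Bessel condition says that $T_\varphi$ has norm at most $B$ on $L^p$.

\begin{theorem}\label{frames}
Let $1<p<\infty$ and $\varphi\in L^p$.
\begin{itemize}
\item[$i)$] The system $\{\varphi_n\}$ is a Bessel sequence in $L^p$ if and only if $D\in\Mu_p$. The best constant is $B=\|D\|_{\Mu_p}$.
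\item[$ii)$] It satisfies the lower frame bound in $L^p$ if and only if $1/D\in\Mu_p$. The best constant is $A=\|1/D\|_{\Mu_p}^{-1}$.
\end{itemize}
\end{theorem}

For $p\ne2$ the sine coefficients do not determine the norm. To recover $\ell^p$, we use test functions whose dilates are separated both in space and in frequency.

For a function $v$ on $\R/2\Z$, not necessarily odd, and a finitely supported $d$ on $\N$, define on $(\R/2\Z)^2$
\[
\Phi_{d,v}(x,y)=\sum_nd(n)\big(v(nx)e^{i\pi ny}-v(-nx)e^{-i\pi ny}\big).
\]
The map $v\mapsto\Phi_{d,v}$ is continuous for every $L^q$ norm. If $v=\sum_{|l|\le L}v_le^{i\pi lx}$ and $\nu>L$ is an integer, put
\[
W_\nu v(x)=v(x)e^{i\pi\nu x}-v(-x)e^{-i\pi\nu x}=i\sqrt2\sum_lv_le_{\nu+l}(x).
\]
Then $U_dW_\nu v(x)=\Phi_{d,v}(x,\nu x)$. For continuous $H$ one has $\int H(x,\nu x)\,dx\to\iint H$, as is seen on exponentials. Therefore
\begin{equation}\label{packet}
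\lim_{\nu\to\infty}\|U_dW_\nu v\|_q=\|\Phi_{d,v}\|_q,\qquad 1\le q<\infty.
\end{equation}

Next, let $\theta$ be irrational. The finite sets $\{x:kx=\theta \bmod 2\}$, $k\in\Z\setminus\{0\}$, are pairwise disjoint. So, given $N$, there is an arc $E$ around $\theta$ for which the sets $\{x:kx\in E\}$, $0<|k|\le N$, are pairwise disjoint. Each has measure $|E|$, and hence
\begin{equation}\label{tower}
\|\Phi_{d,\one_E}\|_q=(2|E|)^{1/q}\|d\|_q\qquad\text{whenever }\supp d\subset\{1,\dots,N\}.
\end{equation}

\begin{proposition}\label{form}
Let $c$ be any sequence on $\N$, and let $Q_c(g,h)=\sum_n(c*\hat g)(n)\overline{\hat h(n)}$ for $g,h\in\F$. Then
\[
\sup\{|Q_c(g,h)|:\ \|g\|_p\le1,\ \|h\|_{p'}\le1\}=\|c\|_{M_p}.
\]
\end{proposition}

\begin{proof}
Call the supremum $C$. Since $Q_c(g,h)=\lim_j\langle U_{\kappa_jc}g,h\rangle$, Lemma \ref{transf} and \eqref{fejer} give $C\le\|c\|_{M_p}$.

Suppose that $C<\infty$. Take $d,d'$ supported in $\{1,\dots,N\}$ and trigonometric polynomials $v,v'$ of degree at most $L$. If $\nu>(2N+1)L$, the intervals $m[\nu-L,\nu+L]$ and $n[\nu-L,\nu+L]$ are disjoint whenever $m\ne n$ and $n\le N$. Thus
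\begin{align*}
Q_c(U_dW_\nu v,U_{d'}W_\nu v')&=\sum_{m,n}(c*d)(m)\overline{d'(n)}\,\langle U_mW_\nu v,U_nW_\nu v'\rangle\\
&=2\langle v,v'\rangle\langle c*d,d'\rangle .
\end{align*}
By \eqref{packet},
\[
2|\langle v,v'\rangle|\,|\langle c*d,d'\rangle|\le C\|\Phi_{d,v}\|_p\|\Phi_{d',v'}\|_{p'} .
\]
By continuity this holds for $v=v'=\one_E$. Then \eqref{tower} turns it into $|\langle c*d,d'\rangle|\le C\|d\|_p\|d'\|_{p'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frames}]
Part $i)$ follows from the proposition, because $Q_a(g,h)=\langle T_\varphi g,h\rangle$.

Assume the lower frame bound with constant $A$. Since $R_\varphi e_1=\overline{a_1}e_1$, we have $a_1\ne0$. The operator $R_\varphi$ preserves the span of $e_1,\dots,e_N$, and is triangular there with diagonal $\overline{a_1}$. Hence every $h\in\F$ equals $R_\varphi k$ for some $k\in\F$, and $\|k\|_{p'}\le\|h\|_{p'}/A$. For $g\in\F$,
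\[
Q_b(g,h)=\sum_m(a*b*\hat g)(m)\overline{\hat k(m)}=\langle g,k\rangle .
\]
Proposition \ref{form} now gives $\|b\|_{M_p}\le1/A$.

Conversely, let $b\in M_p$ and $g\in\F$. The functions $T_\varphi U_{\kappa_jb}g=U_{\kappa_jb}T_\varphi g$ are bounded in $L^p$ by Lemma \ref{transf}. Their coefficients $(\kappa_jb)*a*\hat g$ tend pointwise to $\hat g$, so they converge weakly to $g$. For $h\in L^{p'}$ with $R_\varphi h\in L^{p'}$ it follows that
\[
|\langle h,g\rangle|=\lim_j|\langle R_\varphi h,U_{\kappa_jb}g\rangle|\le\|b\|_{M_p}\|R_\varphi h\|_{p'}\|g\|_p .
\]
This is the lower frame bound with constant $1/\|b\|_{M_p}$.
\end{proof}

The two halves combine into the $L^p$ form of \cite[Theorem 5.2]{HLS}.

\begin{corollary}\label{equiv}
The system $\{\varphi_n\}$ is a basis of $L^p$ equivalent to $\{e_n\}$ if and only if $D$ and $1/D$ belong to $\Mu_p$.
\end{corollary}

\begin{proof}
The first condition means that $T_\varphi$ extends to an isomorphism of $L^p$. The second means that $T_\varphi$ is bounded and its adjoint is bounded below, that is, $T_\varphi$ is bounded and onto. In that case $a_1\neq0$, so $T_\varphi$ is also injective.
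\end{proof}

\section{Riesz sequences}

\begin{definition}
The system $\{\varphi_n\}$ is a \textbf{Riesz sequence} in $L^p$ if there are $A,B>0$ such that, for all finite sums,
\[
A\Big\|\sum c_ne_n\Big\|_p\le\Big\|\sum c_n\varphi_n\Big\|_p\le B\Big\|\sum c_ne_n\Big\|_p .
\]
\end{definition}

The criterion of \cite{ACS} can be written as $f,1/f\in L^\infty(\T^\infty)=M_2$. To obtain its counterpart, we must know that a convolution operator which is bounded below on $\ell^p(G)$ is invertible. This is not evident when $p<2$.

\subsection{Multipliers that are bounded below}

The first step below adapts to lower bounds the method by which Herz \cite{Herz} compares convolution norms. The second uses Shneiberg's theorem \cite{Shn}: if an operator is bounded on both spaces of a Banach couple $(X_0,X_1)$, then the set of $\theta\in(0,1)$ for which it is invertible on $[X_0,X_1]_\theta$ is open.

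\begin{lemma}\label{below}
Let $F\in M_p$ have coefficients $c$. Suppose that $\|c*d\|_p\ge A\|d\|_p$ for some $A>0$ and all finitely supported $d$. Then $1/F\in M_p$ and $\|1/F\|_{M_p}\le1/A$.
\end{lemma}

\begin{proof}
The inequality extends to all $d\in\ell^p(G)$. If convolution by $c$ is invertible on $\ell^q(G)$, its inverse commutes with translations and so is given by $1/F\in M_q$.

Let $p\ge2$. If $d\in\ell^{p'}$ annihilates the range of our operator, then $\check d(r)=d(1/r)$ satisfies $c*\check d=0$. Since $\ell^{p'}\subset\ell^p$, we get $d=0$. The range is closed, so the operator is invertible, and the lemma follows. From now on $p<2$.

\emph{Step 1: the lower bound $A$ holds on $\ell^q(G)$ for $p<q\le2$.} By means of independent rotation invariant $q$-stable variables, $\ell^q(G)$ embeds isometrically into an $L^p$ space. Apply the hypothesis at each point of that measure space and integrate. For finitely supported $X:G\to\ell^q(G)$ this gives
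\[
A^p\sum_x\|X(x)\|_q^p\le\sum_x\|(c*X)(x)\|_q^p .
\]
Fix a finitely supported $d$ and take $X(x)=\one_{\Lambda_j}(x)\tau_{1/x}d$. Then $(c*X)(x)=\tau_{1/x}\big((c\one_{x\Lambda_j^{-1}})*d\big)$. Hence $A\|d\|_q\le N_j(c)$, where
\[
N_j(k)=\Big(\frac1{|\Lambda_j|}\sum_x\big\|(k\one_{x\Lambda_j^{-1}})*d\big\|_q^p\Big)^{1/p}.
\]
The seminorms $N_j$ satisfy $N_j(k)\le\|d\|_1\|k\|_p$, because $q\ge p$. If $k$ is finitely supported, all but $o(|\Lambda_j|)$ of the $x$ in $\Lambda_j\cdot\supp k$ satisfy $\supp k\subset x\Lambda_j^{-1}$, and so $N_j(k)\to\|k*d\|_q$. By density this limit holds for every $k\in\ell^p(G)$. Taking $k=c$ proves the claim.

\emph{Step 2.} Let $\Omega=\{q\in[p,2]:1/F\in M_q\}$. By the hypothesis and Step 1, $\|1/F\|_{M_q}\le1/A$ for all $q\in\Omega$. Fatou's lemma then shows that $\Omega$ is closed. Step 1 and the case $p=2$ give $2\in\Omega$. Shneiberg's theorem for the couple $(\ell^p,\ell^{p'})$ shows that $\Omega\cap(p,2]$ is open in $(p,2]$. Therefore $\Omega=[p,2]$.
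\end{proof}

\subsection{The characterization}

\begin{theorem}\label{riesz}
Let $1<p<\infty$ and $\varphi\in L^p$. The following are equivalent.
\begin{itemize}
\item[$i)$] The system $\{\varphi_n\}$ is a Riesz sequence in $L^p$.
\item[$ii)$] $D\in\Mu_p$ and $1/f\in M_p$.
\item[$iii)$] $D\in\Ha^\infty$ and, for almost every $\gamma$, both $D^\gamma(it)$ and $1/D^\gamma(it)$ belong to $M_p(\R)$.
\end{itemize}
The best constants are $A=\|1/f\|_{M_p}^{-1}$ and $B=\|f\|_{M_p}$.
\end{theorem}

\begin{proof}
The equivalence of $ii)$ and $iii)$ is Lemma \ref{transf}. Here one notes that $iii)$ implies $1/f\in L^\infty$, since $\|1/f_\gamma\|_\infty$ is invariant under the flow and hence almost everywhere constant. Theorem \ref{frames} takes care of the upper bound. So we assume $a\in M_p$ and study the lower one.

Suppose that $1/f\in M_p$, with coefficients $\beta$. Choose $m_j\in\N$ such that $\beta_j=\tau_{m_j}(\kappa_j\beta)$ is supported in $\N$. We have $\kappa_j\beta\to\beta$ in $\ell^2$ and $a\in\ell^2$. So, for $g,h\in\F$,
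\[
\langle U_{\beta_j}T_\varphi g,U_{m_j}h\rangle=\sum_n\big((\kappa_j\beta)*a*\hat g\big)(n)\overline{\hat h(n)}\longrightarrow\langle g,h\rangle .
\]
By Lemma \ref{transf}, the left side is at most $\|\beta\|_{M_p}\|T_\varphi g\|_p\|h\|_{p'}$ in modulus. Hence $\|g\|_p\le\|1/f\|_{M_p}\|T_\varphi g\|_p$.

Conversely, suppose that $\|T_\varphi g\|_p\ge A\|g\|_p$ on $\F$. We first note that, for finitely supported $k$,
\begin{equation}\label{HY}
\|\Phi_{k,v}\|_p\le2\|k\|_{p_*}\|v\|_p .
\end{equation}
Indeed, the $L^p(dy)$ norm of $\sum k(n)v(nx)e^{i\pi ny}$ is at most $(\sum|k(n)v(nx)|^{p_*})^{1/p_*}$. This follows from Parseval's identity if $p\le2$, and from the Hausdorff--Young inequality if $p\ge2$. Minkowski's inequality in $L^{p/p_*}(dx)$ then gives \eqref{HY}.

Fix $d$ finitely supported in $\N$. Put $\psi=U_d\varphi$ and $k=\hat\psi=a*d\in\ell^{p_*}$. Let $k_N$ be the truncation of $k$ to $\{1,\dots,N\}$, and let $\psi_N$ be the corresponding partial sum of $\psi$. For a trigonometric polynomial $v$,
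\[
\|T_\varphi U_dW_\nu v-U_{k_J}W_\nu v\|_p=\|T_{\psi-\psi_J}W_\nu v\|_p\le\sqrt2\,\|\psi-\psi_J\|_p\sum_l|v_l| .
\]
The right side does not depend on $\nu$, and it tends to $0$ as $J\to\infty$. We let $\nu\to\infty$ and then $J\to\infty$. By \eqref{packet} and \eqref{HY}, for each $N$,
\[
A\|\Phi_{d,v}\|_p\le\liminf_J\|\Phi_{k_J,v}\|_p\le\|\Phi_{k_N,v}\|_p+2\|k-k_N\|_{p_*}\|v\|_p .
\]
The inequality between the outer terms extends to all $v\in L^p(\R/2\Z)$. Take $N\ge\max\supp d$ and $v=\one_E$ as in \eqref{tower}. We obtain
\[
A\|d\|_p\le\|k_N\|_p+2\|k-k_N\|_{p_*}.
\]
Letting $N\to\infty$ gives $A\|d\|_p\le\|a*d\|_p$. By translation this holds for all finitely supported $d$ on $G$, and Lemma \ref{below} yields $\|1/f\|_{M_p}\le1/A$.
\end{proof}

In $L^2$, every inner function produces an orthonormal sequence \cite[Corollary 4.5]{ACS}. The other exponents are rigid.

\begin{corollary}
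Let $p\ne2$. Then $\{\varphi_n\}$ is a Riesz sequence in $L^p$ with $A=B=1$ if and only if $\varphi$ is a unimodular multiple of some $e_k$.
\end{corollary}

\begin{proof}
If $A=B=1$, then $|f|=1$ almost everywhere and $\|a\|_{p_*}\le1=\|a\|_2$. As $p_*<2$, only one coefficient is nonzero. The converse is clear.
\end{proof}

\section{Schauder bases}

We now allow conditional convergence, always in the natural order of $\N$. When $a_1\ne0$, put
\[
\Pi_xg=\sum_{n\le x}(b*\hat g)(n)\varphi_n,\qquad K_p(\varphi)=\sup_{x>0}\|\Pi_x\|_{L^p\to L^p}.
\]
We set $K_p(\varphi)=\infty$ if $a_1=0$ or $\varphi\notin L^p$.

\begin{lemma}\label{constant}
The system $\{\varphi_n\}$ is a Schauder basis of $L^p$ if and only if $K_p(\varphi)<\infty$. In that case $K_p(\varphi)$ is its basis constant.
\end{lemma}

\begin{proof}
If $a_1=0$, every $\varphi_n$ is annihilated by $e_1$. Otherwise the continuous functionals $g\mapsto(b*\hat g)(n)$ are biorthogonal to $\{\varphi_n\}$. So, if the system is a basis, the $\Pi_x$ are its partial sum projections.

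Conversely, $\Pi_Ng$ and $g$ have the same first $N$ coefficients. If $K_p(\varphi)<\infty$, it follows that $\Pi_Ng\to g$ weakly. Thus the system is complete, and the uniform bound gives convergence in norm.
\end{proof}

\subsection{Changing the exponent}

The next proof uses Gaussian combinations of dilates, a device familiar from Bourgain's entropy method \cite{Bou}.

\begin{proposition}\label{extrap}
If $q$ lies between $2$ and $p$, endpoints included, then $K_q(\varphi)\le K_p(\varphi)$.
\end{proposition}

\begin{proof}
Let $K=K_p(\varphi)<\infty$. By the Riesz--Thorin theorem it is enough to treat $q=2$. Fix $N\in\N$ and $g\in\F$. For $J\in\N$, let $I_J$ be the set of the $J$ integers in $[NJ,(N+1)J)$, and let $N'=N(N+1)J-1$. If $k\in I_J$, then $nk\le N'$ exactly when $n\le N$. Consequently
\[
\Pi_{N'}U_kg=U_k\Pi_Ng,\qquad k\in I_J .
\]
Apply $\Pi_{N'}$ to $\sum_{k\in I_J}\xi_kU_kg$, where the $\xi_k$ are independent standard complex Gaussian variables, and take $p$-th moments. With $V_Jh(x)=J^{-1}\sum_{k\in I_J}h(kx)$, we get
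\[
\big\|(V_J|\Pi_Ng|^2)^{1/2}\big\|_p\le K\big\|(V_J|g|^2)^{1/2}\big\|_p .
\]
The $V_J$ are contractions of $L^2(\R/2\Z)$, and they send nonconstant exponentials to functions of norm $J^{-1/2}$. So, for bounded $h$, we have $V_Jh\to\int h$ boundedly and in measure. Use this for $h=|g|^2$ and for $h=\min(|\Pi_Ng|^2,L)$, and then let $L\to\infty$. We obtain $\|\Pi_Ng\|_2\le K\|g\|_2$. In particular, $\varphi=a_1\Pi_1e_1\in L^2$.
\end{proof}

\subsection{Basic sequences}

The following result is to the Riesz sequence theorem of \cite{ACS} what the theorem of Hunt, Muckenhoupt and Wheeden \cite{HMW} is to the condition $w^{\pm1}\in L^\infty$. Ergodic versions of \cite{HMW} go back to Atencia and Mart\'in-Reyes \cite{AM}, and $A_2$ weights describe bases of integer translates \cite{NS}. We give a direct proof for the Kronecker flow, because uniform constants will be needed.

\begin{theorem}\label{basic}
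Let $0\ne\varphi\in L^2$. The system $\{\varphi_n\}$ is a basic sequence in $L^2$ if and only if $|f_\gamma|^2\in A_2$ for almost every $\gamma$. More precisely, if the basis constant is $K$, then $[|f_\gamma|^2]\le196K^2$ almost everywhere. If $[|f_\gamma|^2]\le C$ almost everywhere, then the basis constant has a bound depending only on $C$.
\end{theorem}

\begin{proof}
Put $w=|f|^2$, and write $\|\cdot\|_w$ for the norm of $L^2(\T^\infty,w)$. Then $\|\sum c_n\varphi_n\|_2=\|\sum c_n\gamma(n)\|_w$. For a trigonometric polynomial $h=\sum_{r\in G}c(r)\gamma(r)$, let $P_xh=\sum_{r\le x}c(r)\gamma(r)$. Multiplying by $\gamma(m)$, where $m$ is a common denominator, moves the spectrum into $\N$ and preserves $\|\cdot\|_w$. Hence $\{\varphi_n\}$ is basic with constant at most $K$ if and only if
\begin{equation}\label{proj}
\|P_xh\|_w\le K\|h\|_w\quad\text{for all $x>0$ and all trigonometric polynomials $h$.}
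\end{equation}

\emph{Sufficiency.} The function $[w_\gamma]$ is measurable and invariant under the flow, so we may assume that $[w_\gamma]\le C$ almost everywhere. Let
\[
H_\varepsilon h(\gamma)=\int_{\varepsilon<|u|<1/\varepsilon}h(\gamma\gamma_{-u})\frac{du}{\pi u}.
\]
By (W1) there is $C_1$, depending only on $C$, such that for almost every $\gamma$
\[
\int_{-L}^L|(H_\varepsilon h)_\gamma|^2w_\gamma\,dt\le C_1^2\int_{-L-1/\varepsilon}^{L+1/\varepsilon}|h_\gamma|^2w_\gamma\,dt .
\]
Integrate in $\gamma$, and let $L\to\infty$ and then $\varepsilon\to0$. It follows that the operator $H$ which multiplies $\gamma(r)$ by $i\sgn(\log r)$ satisfies $\|Hh\|_w\le C_1\|h\|_w$. If $h$ has spectrum in $\N$ and $\rho=N+\frac12$, then
\[
P_Nh=\tfrac12\big(h+i\gamma(\rho)H(\overline{\gamma(\rho)}h)\big).
\]
So the system is basic, with constant at most $(1+C_1)/2$.

\emph{Necessity.} Assume \eqref{proj}, and consider the Fej\'er kernel
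\[
k_\delta(u)=\frac1{2\pi\delta}\Big(\frac{\sin(u/2\delta)}{u/2\delta}\Big)^2 .
\]
The operator $h\mapsto\int k_\delta(u)h(\gamma\gamma_u)\,du$ multiplies $\gamma(r)$ by $(1-\delta|\log r|)_+$. It is therefore the average of $P_{e^y}-P_{e^{-y}}$ over $0<y<1/\delta$. So it is bounded by $2K$ for $\|\cdot\|_w$, first on trigonometric polynomials and then on continuous functions. Since $k_\delta\ge1/(7\delta)$ on $[-\delta,\delta]$, the averages
\[
\Av_\delta h(\gamma)=\frac1{2\delta}\int_{-\delta}^\delta h(\gamma\gamma_u)\,du
\]
satisfy
\begin{equation}\label{aver}
\|\Av_\delta h\|_w\le7K\|h\|_w
\end{equation}
for continuous $h\ge0$. By bounded approximation almost everywhere, \eqref{aver} holds for all bounded Borel $h\ge0$.

Let $Z=\{w=0\}$. By \eqref{aver}, $\Av_\delta\one_Z=0$ almost everywhere off $Z$. The ergodic theorem gives $\Av_\delta\one_Z\to|Z|$ as $\delta\to\infty$. Since $f\ne0$, we conclude that $w>0$ almost everywhere.

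Now put $\omega=\min(1/w,L)$, take a bounded Borel function $g\ge0$, and let $h=\omega\,(\Av_\delta g)^{1/2}$. On a fixed orbit, $h(t)$ is the norm of $u\mapsto\omega(t)\one_{\{|t-u|\le\delta\}}$ in $L^2(g(u)\,du/2\delta)$. If $|u-t|\le\delta$, then $[u-\delta,u+\delta]\subset[t-2\delta,t+2\delta]$. So Minkowski's integral inequality gives
\[
(\Av_{2\delta}h)^2\ge\tfrac14\Av_\delta\big(g\,(\Av_\delta\omega)^2\big).
\]
Integrate against $w$, and use \eqref{aver}, the symmetry of $\Av_\delta$ and $\omega^2w\le\omega$:
\[
\frac14\int g\,(\Av_\delta\omega)^2\Av_\delta w\le49K^2\int\omega^2w\,\Av_\delta g\le49K^2\int g\,\Av_\delta\omega .
\]
As $g$ is arbitrary, $\Av_\delta\omega\cdot\Av_\delta w\le196K^2$ almost everywhere. Letting $L\to\infty$, we may replace $\omega$ by $1/w$. For almost every $\gamma$, the resulting inequality holds at $\gamma\gamma_t$ for all rational $t$ and $\delta$. Hence $[w_\gamma]\le196K^2$.
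\end{proof}

\subsection{The basis problem}

For complete systems, the condition on almost all orbits can be replaced by a condition on the single function $D$.

\begin{theorem}\label{schauder}
Let $\varphi\in L^1(0,1)$. The following are equivalent.
\begin{itemize}
\item[$i)$] The system $\{\varphi_n\}$ is a Schauder basis of $L^p$ for some $1<p<\infty$.
\item[$ii)$] The system $\{\varphi_n\}$ is a Schauder basis of $L^2$.
\item[$iii)$] $D$ and $1/D$ belong to $\Ha^2$, and $|f_\gamma|^2\in A_2$ for almost every $\gamma$.
\item[$iv)$] $a_1\ne0$, and $D$ has an analytic continuation to $\C_0$ that satisfies \eqref{A2}.
\end{itemize}
In this case, $|D'(s)/D(s)|\le K_2(\varphi)/(2\re s)$ in $\C_0$.
\end{theorem}

\begin{proof}
Lemma \ref{constant} and Proposition \ref{extrap} give $i)\Leftrightarrow ii)$. Each condition implies $a_1\ne0$, which we assume from now on. Fix $\sigma_0>1$ so large that, for $\re s\ge\sigma_0$, the series of $D$ and $1/D$ converge absolutely and $|D-a_1|\le|a_1|/2$.

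$ii)\Rightarrow iii)$. The $A_2$ condition comes from Theorem \ref{basic}. The rank one operator $\Pi_n-\Pi_{n-1}$ has norm $\|\varphi\|_2(\sum_{k\mid n}|b(k)|^2)^{1/2}$, and this is at most $2K_2(\varphi)$. Taking $n=j!$ shows that $b\in\ell^2$.

$iii)\Rightarrow ii)$. By Theorem \ref{basic}, only completeness is missing. Let $w=|f|^2$ and $h=\sum b(n)\gamma(n)$. Then $fh=1$, so $h\in L^2(w)$ and $1/w\in L^1$. In particular, the Fourier coefficients are continuous functionals on $L^2(w)$.

By \eqref{proj}, the $P_N$ extend to uniformly bounded operators on $L^2(w)$. They converge strongly to the identity, and they still act by truncating Fourier series. Thus $\sum_{n\le N}b(n)\gamma(n)\to h$ in $L^2(w)$. This says that $\sum_{n\le N}b(n)\varphi_n\to e_1$ in $L^2$. Applying $U_m$, we find every $e_m$ in the closed span.

For the remaining implications we use the matrix of $\Pi_x$,
\[
\pi_x(m,n)=\langle\Pi_xe_n,e_m\rangle=\sum_{k\le x}a(m/k)\,b(k/n),
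\]
which vanishes unless $n\mid m$. Let $\varphi^\sigma=\sum a_nn^{-\sigma}e_n$. The matrix associated with $\varphi^\sigma$ is $(m/n)^{-\sigma}\pi_x(m,n)$.

$ii)\Rightarrow iv)$. Put $K=K_2(\varphi)$. We first continue $D$ to $\C_0$. Let $\lambda=(a\log)*b$ be the coefficient sequence of $-D'/D$. Integrating the formula for $\pi_x$ term by term gives
\[
\lambda(m/n)=\int_0^\infty\pi_x(m,n)\one_{\{n\le x<m\}}\frac{dx}x .
\]
Given $\sigma>0$ and finitely supported $d,d'$ on $\N$, put
\[
d_x(n)=(n/x)^\sigma\one_{\{n\le x\}}d(n),\qquad d'_x(m)=(x/m)^\sigma\one_{\{m>x\}}d'(m).
\]
Then $\int_0^\infty\|d_x\|_2^2\,dx/x=\|d\|_2^2/(2\sigma)$, and likewise for $d'$. Therefore
\[
\Big|\sum_{m,n}\lambda(m/n)(m/n)^{-\sigma}d(n)\overline{d'(m)}\Big|\le K\int_0^\infty\|d_x\|_2\|d_x'\|_2\frac{dx}x\le\frac K{2\sigma}\|d\|_2\|d'\|_2 .
\]
Since $\Mu_2=\Ha^\infty$, the series $\sum\lambda(n)n^{-s}$ defines an analytic function in $\C_0$, bounded by $K/(2\sigma)$ in $\C_\sigma$. Integrating it horizontally from $\re s=\sigma_0$, we continue $\log D$ to $\C_0$, boundedly in each $\C_\varepsilon$. This proves the last assertion of the theorem, and it allows us to use (B).

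For $m\ge n$ we have
\[
(m/n)^{-\sigma}=\int_\R m^{-it}n^{it}\,\frac{\sigma\,dt}{\pi(\sigma^2+t^2)} .
\]
So each projection of $\varphi^\sigma$ is an average of unitary conjugates of the corresponding projection of $\varphi$. Hence $K_2(\varphi^\sigma)\le K$. By Theorem \ref{basic}, $[|f^\sigma_\gamma|^2]\le196K^2$ for almost every $\gamma$. As $|f^\sigma|^{\pm2}$ are continuous, this holds for every $\gamma$. The trivial character gives \eqref{A2}.

$iv)\Rightarrow ii)$. Let $C$ be the supremum in \eqref{A2}. Since $|D|^{-2}$ is locally integrable on vertical lines, $D$ has no zeros in $\C_0$. For $T\ge1$,
\[
\int_{-T}^T|D(\sigma+it)|^{\pm2}\,dt\le4CT^2\Big(\int_{-1}^1|D(\sigma+it)|^{\mp2}\,dt\Big)^{-1}.
\]
The last factor is bounded for $\sigma$ in compact subsets of $(0,\infty)$. By the sub-mean value inequality, $|D|^{\pm1}=O(1+|t|)$ in each strip $\varepsilon\le\sigma\le\sigma_0$. So the harmonic function $u=\log|D|$ is $O(\log(2+|t|))$ in the closure of $\C_\varepsilon$.

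It follows that $u$ is the Poisson integral of its values on $\re s=\varepsilon$. Indeed, the difference vanishes on that line and grows at most logarithmically, so it is zero by reflection and Liouville's theorem. By (W2), $\nabla u$ is bounded in $\C_{2\varepsilon}$. Since $u$ is bounded for $\re s\ge\sigma_0$, it is bounded in $\C_{2\varepsilon}$.

Thus (B) applies, and $\{\varphi^\sigma_n\}$ is a basis of $L^2$ by Corollary \ref{equiv}. The inequality $[|f_\gamma^\sigma|^2]\le C$ holds on the dense set $\{\gamma_t:t\in\R\}$, and so for all $\gamma$ by continuity. Theorem \ref{basic} gives $K_2(\varphi^\sigma)\le K$, with $K$ independent of $\sigma$. Letting $\sigma\to0$ entry by entry, we see that every matrix $\pi_x$ has norm at most $K$ on $\ell^2$. The first column of $\pi_1$ is $a/a_1$, so $\varphi\in L^2$. Lemma \ref{constant} finishes the proof.
\end{proof}

A little regularity rules out conditional bases in $L^2$ and makes the exponent irrelevant.

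\begin{corollary}\label{smooth}
Suppose that $\sum_n|a_n|\sqrt{\log n}<\infty$. The following are equivalent.
\begin{itemize}
\item[$i)$] The system $\{\varphi_n\}$ is a Schauder basis of $L^p$ for some $1<p<\infty$.
\item[$ii)$] $\inf_{s\in\C_0}|D(s)|>0$.
\item[$iii)$] For every $1<p<\infty$, the system is a basis of $L^p$ equivalent to $\{e_n\}$.
\end{itemize}
\end{corollary}

\begin{proof}
The implication $ii)\Rightarrow iii)$ is known (see \cite{BS}). By the theorem of Hewitt and Williamson \cite{HW}, $a\in\ell^1$ and $ii)$ imply $b\in\ell^1$, and then Corollary \ref{equiv} applies. Clearly $iii)$ implies $i)$.

Assume $i)$. By Theorems \ref{schauder} and \ref{basic}, $1/D\in\Ha^2$ and $[|f_\gamma|^2]\le C$ for a dense set of $\gamma$. The function $f$ is continuous. Suppose that $f(\eta)=0$ for some $\eta$. From $|n^{-it}-1|^2\le2|t|\log n$ we get $|f_\eta(t)|^2=O(|t|)$.

The orbit of $\eta$ is dense, so $\int_I|f_\eta|^2>0$ for some interval $I$ centered at $0$. Let $\gamma\to\eta$ within our dense set. Fatou's lemma gives $\int_I|f_\eta|^{-2}<\infty$, which is a contradiction. So the lift $1/f$ of $1/D$ is bounded, and $1/D\in\Ha^\infty$.
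\end{proof}

\section{Examples}\label{examples}

\begin{example}
Let $D(s)=1-\sum_{k=1}^mc_kq_k^{-s}$, where the $q_k$ are distinct primes, $c_k>0$ and $\sum c_k=1$. Mityagin \cite{Mit} observed that $1/D\in\Ha^2$ for $m\ge4$. He asked whether the partial sums in the natural order are bounded, and expected a negative answer. Since $D(0)=0$, Corollary \ref{smooth} confirms this: the system is not a Schauder basis of any $L^p$. More generally, a sine polynomial generates a Schauder basis of some $L^p$ only if it generates a Riesz basis of $L^2$.
\end{example}

\begin{example}
Let $D(s)=(1-2^{-s})^\alpha$ with $0<|\alpha|<1/2$. This is the analogue for dilations of Babenko's classical conditional basis. We have
\[
|1-2^{-\sigma-it}|\asymp\min(\sigma,1)+\operatorname{dist}\Big(t,\frac{2\pi}{\log2}\Z\Big).
\]
So \eqref{A2} holds, and we get a Schauder basis of $L^2$ that is not a Riesz basis. Here $|a_{2^k}|\asymp k^{-1-\alpha}$. Taking $\alpha$ close to $1/2$ shows that $\sqrt{\log n}$ in Corollary \ref{smooth} cannot be replaced by any smaller power of $\log n$.

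The series of $\varphi$ is lacunary, so $\varphi$ lies in every $L^p$. By Theorem \ref{frames}, in every $L^p$ the system satisfies only the upper frame bound if $\alpha>0$, and only the lower one if $\alpha<0$.
\end{example}

\begin{example}
Take instead $D(s)=(1-2^{-s})^{i\beta}$, with $\beta\ne0$ real. The functions $m(\theta)=(1-e^{i\theta})^{\pm i\beta}$ are bounded, and so is $\theta m'(\theta)$ on $0<|\theta|\le\pi$. By the Marcinkiewicz multiplier theorem \cite[Chapter 8]{EG}, they are multipliers of $\ell^p(\Z)$. Hence $D^{\pm1}\in\Mu_p$, and $\{\varphi_n\}$ is a basis equivalent to $\{e_n\}$ in every $L^p$. Since $|a_{2^k}|\asymp1/k$, this basis is outside the reach of the criteria based on absolute convergence.
\end{example}

\begin{example}
Let $r_j$ be the Rudin--Shapiro polynomial of degree $2^j-1$. It has coefficients $\pm1$ and satisfies $|r_j|\le2^{(j+1)/2}$ on the unit disc. Put
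\[
\Theta(z)=\sum_{j\ge1}\frac{2^{-j/2}}{4j^2}\,z^{2^j}r_j(z),\qquad D(s)=2+\Theta(2^{-s}).
\]
Then $|\Theta|\le1$, so $\{\varphi_n\}$ is a Riesz basis of $L^2$. By lacunarity, $\varphi$ lies in every $L^p$. However, $a\notin\ell^q$ for any $q<2$. So the system is not a Bessel sequence in any $L^p$ with $p\neq2$, and the conditions of Theorems \ref{frames} and \ref{riesz} do depend on $p$.
\end{example}

The last example involves all the primes. It is related to the fact that $\log\zeta(1+s)$ belongs to $BMOA$ of the half-plane, shown by Brevig, Perfekt and Seip \cite{BPS}.

\begin{proposition}
Let $\alpha\in\R$ and $D(s)=\zeta(1+s)^\alpha$. Then $\{\varphi_n\}$ is a Schauder basis of $L^2$ if and only if $|\alpha|<1/2$. It is a Riesz basis only for $\alpha=0$.
\end{proposition}

\begin{proof}
Put $\beta=|\alpha|$. The pole of $\zeta$ proves the last assertion. It also shows that \eqref{A2} fails on $I=[-1,1]$ when $\beta\ge1/2$.

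Let $\beta<1/2$ and $\sigma>0$, and let $I$ have length $2\delta\le2$. Write $\zeta(1+s)=Z_1(s)Z_2(s)$, where $Z_1$ is the part of the Euler product over the primes up to $e^{1/\delta}$. By Mertens' estimates, $Z_1(0)\asymp1/\delta$ and $|Z_1'/Z_1|=O(1/\delta)$ for $\re s\ge0$. So $|Z_1(\sigma+it)|$ varies by a bounded factor for $t\in I$, and it is enough to bound the means of $|Z_2(\sigma+it)|^{\pm2\beta}$ on $I$.

We use the majorant principle \cite[Chapter 7]{Mon}: if $|c_n|\le C_n$ and $\sum C_n<\infty$, then
\[
\int_{-\delta}^\delta\Big|\sum c_nn^{-it}\Big|^2dt\le3\int_{-\delta}^\delta\Big|\sum C_nn^{-it}\Big|^2dt .
\]
Put $\sigma_1=\min(\sigma,\delta)$. The coefficients of any vertical translate of $Z_2(\sigma+\cdot)^{\pm\beta}$ are dominated by those of $Z_2(\sigma_1+\cdot)^\beta$. For $|t|\le\delta$ we have $|Z_1(\sigma_1+it)|\asymp1/\delta$ and $|\zeta(1+\sigma_1+it)|=O(1/|t|)$. Therefore
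\[
\int_I|Z_2(\sigma+it)|^{\pm2\beta}dt\le3\int_{-\delta}^\delta|Z_2(\sigma_1+it)|^{2\beta}dt\le C\int_{-\delta}^\delta\Big(\frac\delta{|t|}\Big)^{2\beta}dt\le C'\delta .
\]
This proves \eqref{A2} for intervals of length at most $2$.

When $\delta=1$, the functions $Z_1^{\pm1}$ are bounded. So the means of $|D(\sigma+it)|^{\pm2}$ are uniformly bounded on intervals of length $2$, and hence on all longer ones. The result now follows from Theorem \ref{schauder}.
\end{proof}

\end{document}
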